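\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{a4}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\diag}{diag}
\newcommand\Hurw{\mathrm{Hurw}}
\newcommand\goe{\mathfrak g}
\newcommand\ii{\mathbf i}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\eps{\varepsilon}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}
  \newtheorem{lemma}{Lemma}

\begin{document}

\title[The eta function of (2,3,5) distributions]{A short approach to the eta function\\ of (2,3,5) distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haller has attached an eta function to the middle Rumin differential of a (2,3,5) distribution.
He showed that its value at zero is a deformation invariant, and he computed the function on nilmanifolds.
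We give simpler proofs of these results.
On nilmanifolds the computation comes down to the Stone--von Neumann theorem and a tridiagonal $3\times3$ matrix, and it applies to unitary flat bundles of any rank.
On general closed manifolds the subelliptic estimate takes the place of the heat kernel expansion.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Atiyah, Patodi, and Singer \cite{APS75} measure the spectral asymmetry of a self-adjoint elliptic operator by the value of its eta function at zero.
For the Rumin complex of a contact manifold, invariants of this kind were investigated by Biquard, Herzlich, and Rumin \cite{BHR07} and by Albin and Quan \cite{AQ22}.
Haller \cite{H25} took up the case of (2,3,5) distributions.
He proved an invariance theorem on closed manifolds, a vanishing theorem on nilmanifolds, and a formula for the eta function of nilmanifolds.
Our aim is to prove all three with lighter tools.

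Let $\goe=\goe_{-3}\oplus\goe_{-2}\oplus\goe_{-1}$ be the free three-step nilpotent Lie algebra on two generators.
Any basis $X_1,X_2$ of $\goe_{-1}$ is completed to a basis of $\goe$ by
\begin{equation}\label{E:brackets}
X_3=[X_1,X_2],\qquad X_4=[X_1,X_3],\qquad X_5=[X_2,X_3].
\end{equation}
A plane field $\mathcal D$ on a 5-manifold $M$ is a \emph{(2,3,5) distribution} if \eqref{E:brackets} completes each local frame $X_1,X_2$ of $\mathcal D$ to a frame of $TM$.
The graded bundle $\mathfrak tM$ of the filtration $\mathcal D\subseteq[\mathcal D,\mathcal D]\subseteq TM$ is then a bundle of Lie algebras with fiber $\goe$.
Write $E_q$ for its fiberwise Lie algebra cohomology in degree $q$, and $D_q\colon C^\infty(E_q)\to C^\infty(E_{q+1})$ for the Rumin differentials \cite{R01}.

Suppose $M$ is closed and oriented.
A graded Euclidean metric $g$ on $\mathfrak tM$ determines $L^2$ inner products and a star operator $\star\colon E_3\to E_2$.
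Given a unitary flat bundle $F$, we consider the symmetric operator
\[
S=\ii\star D_2\quad\text{on $C^\infty(E_2\otimes F)$,}
\qquad\text{and}\qquad
\eta_S(s)=\sum_{\mu\neq0}\sign(\mu)|\mu|^{-s},
\]
where $\mu$ runs through the nonzero eigenvalues of $S$ with multiplicities.

\begin{theorem}[{\cite[Thm~1]{H25}}]\label{T:closed}
The operator $S$ is essentially self-adjoint and its kernel has infinite dimension.
Away from zero its spectrum is discrete, with finite multiplicities.
The series $\eta_S(s)$ is absolutely convergent for $\Re s>5$, and it continues to an entire function with zeros at $s=-1,-3,-5,\dotsc$
The number $\eta_S(0)$ depends neither on $g$ nor on the choice of $\mathcal D$ within a connected component of the space of (2,3,5) distributions on $M$.
\end{theorem}

Now let $G$ be the simply connected group of $\goe$, let $Z=\exp\goe_{-3}$ be its center, and let $\Gamma\subseteq G$ be a lattice.
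We equip $\Gamma{\setminus}G$ with the distribution obtained from $\goe_{-1}$ by left translation, and with the orientation coming from an orientation of $\goe$.

\begin{theorem}[{\cite[Thm~2]{H25}}]\label{T:vanish}
On $\Gamma{\setminus}G$ we have $\eta_S(0)=0$, for every lattice, both orientations, and every unitary flat bundle.
\end{theorem}

To describe the whole eta function we take the metric induced by a graded inner product $g$ on $\goe$ such that, for some constant $b>0$,
\begin{equation}\label{E:metric}
|[X,Y]|=b\,|X|\,|Y|,\qquad X\in\goe_{-1},\ Y\in\goe_{-2}.
\end{equation}
In the notation of \cite{H25}, this says that $b_g$ is a multiple of $g|_{\goe_{-1}}$.
Call $X_3\in\goe_{-2}$ positive if the basis $X_1,\dotsc,X_5$ is positively oriented.
The images of $\Gamma$ in $G/[G,G]=\goe_{-1}$ and of $\Gamma\cap[G,G]$ in $[G,G]/Z=\goe_{-2}$ are lattices \cite[Ch.~II]{Ra72}.
Let $\gamma$ be the positive generator of the latter, and define $r\in\mathbb N$ by requiring that $r\gamma$ generate the image of $[\Gamma,\Gamma]$.
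Thus $r$ is the index of $[\Gamma,\Gamma]\cdot(\Gamma\cap Z)$ in $\Gamma\cap[G,G]$.

The bundle $F$ comes from a representation $\chi\colon\Gamma\to U(V)$.
Its sections are the maps $f\colon G\to V$ with $f(\delta x)=\chi(\delta)f(x)$ for $\delta\in\Gamma$.
On the subspace $V'\subseteq V$ of vectors fixed by $\Gamma\cap Z$, the operator $\chi(\gamma)$ is well defined and commutes with $\chi(\Gamma)$.
We list its eigenvalues, with multiplicities, as $e^{2\pi\ii\alpha_1},\dotsc,e^{2\pi\ii\alpha_d}$.
Finally, with $\lambda_n=\frac14\sqrt{8(2n+1)^2+9}$, we put
\[
\eta_\Hurw(s,\alpha)=\sum_{0\neq\tau\in\alpha+\Z}\sign(\tau)|\tau|^{-s},
\qquad
\tilde\eta(s)=\sum_{n=0}^\infty\sum_\pm\sign\bigl(\tfrac54\pm\lambda_n\bigr)\bigl|\tfrac54\pm\lambda_n\bigr|^{-s}.
\]

\begin{theorem}\label{T:formula}
If $g$ satisfies \eqref{E:metric}, then on $\Gamma{\setminus}G$
\begin{equation}\label{E:formula}
\eta_S(s)=r\left(\frac{2\pi}{|\gamma|}\right)^{-s}\tilde\eta(s)\sum_{j=1}^d\eta_\Hurw(s-1,\alpha_j).
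\end{equation}
Moreover, $\eta_S(0)=0$, and for $l=1,2,\dotsc$
\begin{equation}\label{E:values}
\eta_S(-2l)=\frac{(-1)^l\,r\,(2l+1)!}{2\pi|\gamma|^{2l}}\,R_l\sum_{j=1}^d\Im\Li_{2l+2}\bigl(e^{2\pi\ii\alpha_j}\bigr),
\end{equation}
where $\Li_s(z)=\sum_{n\geq1}z^nn^{-s}$ and
\begin{equation}\label{E:Rl}
R_l=\sqrt2\,\sum_{k=0}^{l-1}\binom{2l}{2k+1}\binom{2l-2k}{l-k}\left(\frac9{64}\right)^{l-k}\left(\frac54\right)^{2k+1}.
\end{equation}
\end{theorem}

For line bundles this is \cite[Thm~3]{H25}, whose three cases arise as follows.
If $\chi$ is nontrivial on $\Gamma\cap Z$, then $d=0$ and $\eta_S\equiv0$.
If $\chi$ is trivial on $\Gamma\cap[G,G]$, then $d=1$ and $\alpha_1\in\Z$, so again $\eta_S\equiv0$.
Otherwise $d=1$ and $\alpha_1=c/r$ for an integer $c$ not divisible by $r$.

We now compare the proofs.
In \cite{H25}, Theorem~\ref{T:formula} rests on Dixmier's description of the unitary dual of $G$ \cite{D58}, on the Howe--Richardson multiplicity formula \cite{H71,R71} evaluated on a classification of all lattices \cite{H23b}, and on a spectral computation from \cite{H23a}.
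The passage to higher rank in Theorem~\ref{T:vanish} uses Brown's theorem on induced representations \cite{B73}, and Theorem~\ref{T:closed} is derived from the heat kernel expansion of \cite{DH20,H22}.
We use none of these results.

Instead, we let the center act on the eigenspaces of $S$.
Where it acts nontrivially, a parity operator anticommutes with $S$.
Where it acts trivially, ladder operators reduce $S$ to $3\times3$ matrices, and Weyl's law on a flat 2-torus gives the multiplicities.
The rank of $F$ plays no role in this.
For Theorem~\ref{T:closed} no expansion is needed, because the heat traces in question are $O(t^\infty)$, and this follows directly from the subelliptic estimate.

Several ideas are taken from earlier work.
From \cite{H25} we keep the Rumin--Seshadri \cite{RS12} operator $\Delta$, the comparison of $F$ with the trivial bundle, and the use of a reflection of $\goe$.
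The eigenvalues in Lemma~\ref{L:ladder} were first found in \cite{H23a}.
The variation formula is modeled on \cite{APS76}.
Locality of heat kernels is a classical principle, which Ray and Singer \cite{RS71} applied to flat bundles.
Splitting the Rumin complex into Fourier modes of a circle action is the method of \cite{BHR07,RS12,R24} on contact manifolds, and our multiplicity count is the familiar one for Landau levels.

Section~\ref{S:heat} contains the heat operator estimates, from which Theorem~\ref{T:closed} is deduced in Section~\ref{S:closed}.
Section~\ref{S:reps} treats $S$ in unitary representations of $G$.
Section~\ref{S:nil} completes the proofs of Theorems~\ref{T:formula} and~\ref{T:vanish}.

\section{The heat operator on a closed (2,3,5) manifold}\label{S:heat}

We begin with the facts about the Rumin complex that we take from the literature, see \cite[\S2 and Thm~5.2]{R01} and \cite[\S3]{H22}.
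The operators $D_q$ are real and natural.
There are differential operators $L\colon C^\infty(E_q)\to\Omega^q(M)$ and $\Pi\colon\Omega^q(M)\to C^\infty(E_q)$ which are chain maps, satisfy $\Pi L=1$, and induce isomorphisms in cohomology.
They are given by explicit formulas and can be chosen to depend smoothly on $\mathcal D$.
We have $S^*=S$ and $S^2=D_2^*D_2$, and
\[
\Delta=(D_1D_1^*)^2+S^6
\]
is a Rockland operator of Heisenberg order $12$.
All these operators are twisted with $F$ by letting them act componentwise in parallel frames.

Fix a connection and finitely many vector fields spanning $\mathcal D$.
Let $\|v\|_j$ be the sum of the $L^2$ norms of all derivatives of $v$ of order at most $j$ along these fields, and write $\|v\|=\|v\|_0$.
The norm $\|v\|_j$ controls every differential operator of Heisenberg order $j$, so $\|v\|_{3j}$ controls the ordinary Sobolev norm of order $j$.
By the Rockland theorem \cite[Thm~A and \S3.5]{DH22},
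\begin{equation}\label{E:apriori}
\|v\|_{12k}\leq C_k\bigl(\|\Delta^kv\|+\|v\|\bigr),\qquad k\in\mathbb N.
\end{equation}
Moreover, $\Delta$ is essentially self-adjoint with compact resolvent and smooth eigensections \cite[Lemma~1]{DH20}, and $\ker\Delta\cong H^2(M;F)$ \cite[Cor~2.16]{DH22}.

Integration by parts gives $\|v\|_j^2\leq C\|v\|_{j-1}\|v\|_{j+1}$, hence
\begin{equation}\label{E:interpol}
\|v\|_j\leq C\|v\|^{1-j/k}\|v\|_k^{j/k},\qquad0\leq j\leq k.
\end{equation}
From \eqref{E:apriori}, \eqref{E:interpol}, and the spectral theorem we obtain, for $t>0$ bounded,
\begin{equation}\label{E:heat}
\|e^{-t\Delta}v\|_j\leq Ct^{-j/12}\|v\|
\qquad\text{and}\qquad
\|e^{-t\Delta}v\|_{12k}\leq C\|v\|_{12k}.
\end{equation}
In particular, $e^{-t\Delta}$ is smoothing.

We will also use the nilpotent approximation of $\mathcal D$.
For a local frame $X_1,X_2$ of $\mathcal D$ and $y\in\R^5=G$ put
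\[
\Phi_{x,\eps}(y)=\exp\bigl(\eps y_1X_1+\eps y_2X_2+\eps^2y_3X_3+\eps^3y_4X_4+\eps^3y_5X_5\bigr)(x).
\]
The Jacobian of this chart is comparable to $\eps^{10}$.
As $\eps\to0$, the pullbacks of $\eps X_1,\eps X_2$ converge to the corresponding left invariant fields on $G$, in $C^\infty$ on compact sets and locally uniformly in $x$ \cite[Thm~5]{RS76}.

\begin{lemma}\label{L:count}
As $\eps\to0$, the operator $\Delta$ has $O(\eps^{-10})$ eigenvalues in $[0,\eps^{-12}]$.
\end{lemma}

\begin{proof}
Let $v$ lie in the span of the corresponding eigensections.
By \eqref{E:apriori} and \eqref{E:interpol} we have $\|v\|_j\leq C\eps^{-j}\|v\|$ for $j\leq12$.
The Sobolev inequality of order three on the unit ball of the chart $\Phi_{x,\eps}$ gives
\[
|v(x)|\leq C\eps^{-5}\sum_{j=0}^9\eps^j\|v\|_j\leq C'\eps^{-5}\|v\|.
\]
An orthonormal basis $e_i$ of this span therefore satisfies $\sum_i|e_i(x)|^2\leq C''\eps^{-10}$.
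Now integrate over $M$.
\end{proof}

\begin{lemma}\label{L:local}
Let $B$ be a symmetric differential operator on $E_2\otimes\C$ such that $\ii B$ is real.
Then, after twisting with $F$, we have $\tr(Be^{-t\Delta})=O(t^\infty)$ as $t\to0$.
\end{lemma}

\begin{proof}
Let $\Delta'$ be the operator belonging to the trivial bundle of the same rank as $F$.
The number $\tr(Be^{-t\Delta'})$ is real, since both factors are symmetric.
It is also purely imaginary, since $\ii B$ and $\Delta'$ are real.
So it vanishes.
Using a partition of unity of the form $\sum\phi^2=1$, it remains to show that $\phi B(e^{-t\Delta}-e^{-t\Delta'})\phi$ has trace norm $O(t^\infty)$.
Here $\phi$ is supported in an open set $U$ on which a parallel unitary frame identifies $F$ with the trivial bundle.

For smooth $v$, the section $w(t)=(e^{-t\Delta}-e^{-t\Delta'})\phi v$ solves $(\partial_t+\Delta)w=0$ on $U$, with $w(0)=0$.
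Choose $\psi_0,\psi_1,\dotsc\in C_c^\infty(U)$ such that each function in the sequence $\phi,\psi_0,\psi_1,\dotsc$ equals one near the support of its predecessor.
Duhamel's formula gives
\[
\psi_jw(t)=\int_0^te^{-(t-\tau)\Delta}\,[\Delta,\psi_j]\,\psi_{j+1}w(\tau)\,d\tau.
\]
The commutator has Heisenberg order at most $11$.
By \eqref{E:heat} and passage to the adjoint, $e^{-t\Delta}[\Delta,\psi_j]$ has norm $O(t^{-11/12})$.
Hence
\[
\sup_{\tau\leq t}\|\psi_jw(\tau)\|\leq C_jt^{1/12}\sup_{\tau\leq t}\|\psi_{j+1}w(\tau)\|,
\]
and iteration yields $\|\psi_0w(t)\|=O(t^\infty)\|v\|$.
Since $\|\psi_0w(t)\|_{2k}\leq Ct^{-k/6}\|v\|$ by \eqref{E:heat}, the inequality \eqref{E:interpol} improves this to $\|\psi_0w(t)\|_k=O(t^\infty)\|v\|$ for every $k$.
Thus $\|\phi Bw(t)\|_{18}=O(t^\infty)\|v\|$.
This bounds the trace norm, because in dimension five the inclusion of the ordinary Sobolev space of order six into $L^2$ is of trace class.
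\end{proof}

For deformations we need these estimates uniformly.
If only $g$ varies, as in the proof of Theorem~\ref{T:vanish}, the next lemma is immediate: $\Delta^k$ changes by a small operator of Heisenberg order $12k$, which can be absorbed in \eqref{E:apriori}.
If $\mathcal D$ varies too, we use a gliding hump argument.

\begin{lemma}\label{L:uniform}
For a smooth family $(\mathcal D_u,g_u)$, $u\in[0,1]$, the constants in \eqref{E:apriori} can be chosen independently of $u$.
Consequently, \eqref{E:heat} holds uniformly in $u$, and so does Lemma~\ref{L:local} for a smooth family $B_u$.
\end{lemma}

\begin{proof}
Suppose the best constants are unbounded for some $k$.
By \eqref{E:interpol}, commutators of $\Delta^k$ with a partition of unity can be absorbed.
So there are $x$ and $u_0$ such that the constants remain unbounded when $u$ is confined to any neighborhood of $u_0$, and the support of $v$ to any neighborhood of $x$.

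Near $x$ the bundle $F$ is trivial, and $\Delta$ is determined by a \emph{datum}: a frame $X_1,X_2$ of $\mathcal D$, which trivializes $\mathfrak tM$, and a function with values in the graded inner products on $\goe$.
Replacing the frame by $\eps X_1,\eps X_2$ while keeping this function multiplies $\Delta$ by $\eps^{12}$.
It thus changes the best constant by a factor which is bounded in terms of $\eps$.
Pull back these rescaled data by the chart $\Phi_{x,\eps}$ belonging to $u_0$, choosing first $\eps$ small and then $u$ close to $u_0$.
We find a left invariant datum on $G$ with the following property.
On the unit ball there are data arbitrarily $C^\infty$-close to it whose best constants, for $v$ supported in the ball of half the radius, are arbitrarily large.

By dilation and translation, place infinitely many disjoint copies of the unit ball in a nilmanifold $\Gamma{\setminus}G$.
On the $n$-th copy choose a datum with constant larger than $n$, and cut off its difference from the invariant datum outside the half ball.
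We may take these differences so small that their sum is smooth and $C^2$-small.
Adding this sum to the invariant datum produces a single (2,3,5) distribution with metric on a closed manifold for which \eqref{E:apriori} fails, a contradiction.

All other constants in the proofs of \eqref{E:heat} and Lemma~\ref{L:local} are controlled by finitely many derivatives of the data.
\end{proof}

\section{The eta function of a (2,3,5) distribution}\label{S:closed}

\begin{proof}[Proof of Theorem~\ref{T:closed}]
From $D_2D_1=0$ we get $SD_1=0$ and $D_1^*S=0$.
Hence $\ker S$ contains the infinite dimensional image of $D_1$, and $S$ commutes with $\Delta$.
Diagonalizing $S$ on each eigenspace of $\Delta$, we obtain an orthonormal basis of smooth common eigensections $e_j$, with $Se_j=\mu_je_j$.
In particular, $S$ is essentially self-adjoint.
If $\mu_j\neq0$, then
\begin{equation}\label{E:eigen}
D_1^*e_j=0\qquad\text{and}\qquad\Delta e_j=\mu_j^6e_j.
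\end{equation}
By Lemma~\ref{L:count}, only $O(T^5)$ of the $\mu_j$ satisfy $0<|\mu_j|\leq T$.
This proves discreteness, and absolute convergence for $\Re s>5$.

For odd $k>0$ and $\Re s>5$, the second equation in \eqref{E:eigen} gives
\begin{equation}\label{E:Mellin}
\Gamma\bigl(\tfrac{s+k}6\bigr)\,\eta_S(s)=\int_0^\infty t^{(s+k)/6}\tr\bigl(S^ke^{-t\Delta}\bigr)\frac{dt}t.
\end{equation}
The trace decays exponentially as $t\to\infty$, and it is $O(t^\infty)$ as $t\to0$ by Lemma~\ref{L:local}.
So the right hand side is entire.
Therefore $\eta_S$ is entire and $\eta_S(-k)=0$.

The (2,3,5) distributions form an open set of plane fields, and the metrics form a convex set.
For the last assertion it thus suffices to consider a smooth family $(\mathcal D_u,g_u)$, $u\in[0,1]$.
Identify the bundles $E_2$ for different $u$ by a smooth family of real isomorphisms preserving the $L^2$ inner products.
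Denoting $\partial_u$ by a dot, we see that $\dot S$ is symmetric and $\ii\dot S$ is real.
Put $\sigma_u(t)=\tr(\dot Se^{-t\Delta})$.

We have
\[
e^{-t\Delta_{u'}}-e^{-t\Delta_u}=-\int_0^te^{-(t-\tau)\Delta_{u'}}(\Delta_{u'}-\Delta_u)e^{-\tau\Delta_u}\,d\tau.
\]
By Lemma~\ref{L:uniform}, the heat operators in the integrand are equicontinuous on smooth sections and, dually, on distributions.
One of the two has time at least $t/2$ and is uniformly smoothing.
Hence the smooth kernel of $e^{-t\Delta_u}$ is Lipschitz in $u$.
By dominated convergence it is then continuously differentiable, and
\begin{equation}\label{E:Duhamel}
\partial_u\tr\bigl(Se^{-t\Delta}\bigr)=\sigma_u(t)-t\tr\bigl(\dot\Delta Se^{-t\Delta}\bigr).
\end{equation}

We evaluate these traces in the basis $e_j$ belonging to $u$.
If $\mu_j\neq0$, then \eqref{E:eigen} gives $\langle\dot\Delta e_j,e_j\rangle=6\mu_j^5\langle\dot Se_j,e_j\rangle$.
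If $\mu_j=0$, then $Le_j$ is a closed form, so $v_{u'}=\Pi_{u'}L_ue_j$ is a smooth family with $S_{u'}v_{u'}=0$ and $v_u=e_j$.
In this case $\dot Se_j=-S\dot v$ is orthogonal to $e_j$.
Consequently,
\begin{equation}\label{E:sigma}
\sigma_u(t)=\sum_{\mu_j\neq0}\langle\dot Se_j,e_j\rangle e^{-t\mu_j^6},
\end{equation}
and \eqref{E:Duhamel} becomes
\begin{equation}\label{E:exact}
t^{-5/6}\,\partial_u\tr\bigl(Se^{-t\Delta}\bigr)=6\,\partial_t\bigl(t^{1/6}\sigma_u(t)\bigr).
\end{equation}

As $t\to0$, we have $\sigma_u(t)=O(t^\infty)$ uniformly in $u$, by Lemmas~\ref{L:local} and~\ref{L:uniform}.
Since $e^{-\Delta_u}$ is norm continuous and $\dim\ker\Delta_u$ is constant, the positive eigenvalues of $\Delta_u$ have a uniform positive lower bound.
As $\dot Se^{-\Delta}$ is bounded in trace norm, \eqref{E:sigma} shows that $\sigma_u(t)$ decays exponentially as $t\to\infty$, again uniformly.
Integrating \eqref{E:exact} over $u$ and $t$, and using \eqref{E:Mellin} with $k=1$ and $s=0$, we conclude that $\eta_{S_1}(0)=\eta_{S_0}(0)$.
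\end{proof}

\section{The spectrum in unitary representations}\label{S:reps}

Let $g$ satisfy \eqref{E:metric}, and choose an orthonormal basis $X_1,X_2$ of $\goe_{-1}$ such that $X_3$ is positive.
We remain free to rotate this basis.
By \eqref{E:metric}, the vectors $X_4$ and $X_5$ are orthogonal and have the same length.
In terms of the dual coframe $\theta^i$, and with $\theta^{ij}=\theta^i\wedge\theta^j$ and so on, the spaces $H^2(\goe)$ and $H^3(\goe)$ have the bases
\[
\theta^{14},\ \tfrac{\theta^{15}+\theta^{24}}{\sqrt2},\ \theta^{25}
\qquad\text{and}\qquad
\theta^{134},\ \tfrac{\theta^{135}+\theta^{234}}{\sqrt2},\ \theta^{235}.
\]
Each consists of orthogonal vectors of equal length, and in these bases $\star(f_1,f_2,f_3)=|X_3|^{-1}(f_3,-f_2,f_1)$.
To compute $D_2(f_1,f_2,f_3)$ one adds the term
\[
\bigl(X_1f_2/\sqrt2-X_2f_1\bigr)\theta^{34}+\bigl(X_1f_3-X_2f_2/\sqrt2\bigr)\theta^{35},
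\]
which removes the $\theta^{124}$ and $\theta^{125}$ components of the exterior derivative.
One then applies $d$ and projects to $H^3(\goe)$.
The result, in agreement with \cite[\S3.3]{H23a}, is
\begin{equation}\label{E:K}
S=\frac{\ii K}{|X_3|},\qquad
K=\begin{pmatrix}
0&-X_2^2/\sqrt2&X_2X_1-X_3\\
X_2^2/\sqrt2&\frac32X_3&-X_1^2/\sqrt2\\
-X_1X_2-X_3&X_1^2/\sqrt2&0
\end{pmatrix}.
\end{equation}
Let $\varphi$ be the automorphism of $\goe$ with $\varphi X_1=-X_1$ and $\varphi X_2=X_2$.
Then $\varphi X_3=-X_3$, and inspection of \eqref{E:K} shows that
\begin{equation}\label{E:reflect}
\varphi(K)=-JKJ,\qquad J=\diag(1,-1,1).
\end{equation}

If $\rho$ is a unitary representation of $G$ on $\mathcal H$, not necessarily irreducible, then $S$ acts on the smooth vectors in $\mathcal H\otimes\C^3$.
We say that $S$ is \emph{balanced} in $\rho$ if its eigenspaces for $\mu$ and $-\mu$ have the same dimension, for every $\mu$.

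We use the Stone--von Neumann theorem \cite[Thm~1.50]{F89} in the following form.
A unitary representation of a three-dimensional Heisenberg group in which $[X,Y]$ acts as $\ii\kappa\neq0$ is equivalent to the one on $L^2(\R,dy)\otimes\mathcal K$ with $X=\partial_y$ and $Y=\ii\kappa y$, for some Hilbert space $\mathcal K$.
The operators commuting with this representation are those acting on $\mathcal K$ alone.

\begin{lemma}\label{L:parity}
If $G$ acts by a character, or if $Z$ acts by a nontrivial character, then $S$ is balanced.
\end{lemma}

\begin{proof}
In the first case $X_1$ and $X_2$ act as imaginary scalars and $X_3$ acts as zero.
Then $K$ is a real skew-symmetric matrix, and the claim is clear.

In the second case, rotate $X_1,X_2$ so that $X_5$ acts as zero.
Then $X_4=[X_1,X_3]$ acts as $\ii\kappa\neq0$.
So we may assume $\mathcal H=L^2(\R)\otimes\mathcal K$, with $X_1=\partial_y$ and $X_3=\ii\kappa y$.
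Conjugation by $\rho(\exp tX_2)$ sends $X_1$ to $X_1-tX_3$ and fixes $X_3$.
Conjugation by $e^{\ii t\kappa y^2/2}$ does the same.
Hence $\rho(\exp tX_2)=e^{\ii t\kappa y^2/2}\otimes U_t$ for some unitary $U_t$ on $\mathcal K$.

The parity operator $(Pf)(y)=f(-y)$ therefore commutes with $\rho(\exp tX_2)$ and conjugates $\rho(\exp tX_1)$ to its inverse.
These one-parameter groups generate $G$, so $P\rho P=\rho\circ\varphi$.
In particular, $P$ preserves smooth vectors.
By \eqref{E:reflect}, the involution $P\otimes J$ anticommutes with $S$.
\end{proof}

\begin{lemma}\label{L:ladder}
Suppose $Z$ acts trivially and $X_3$ acts as $\ii h\neq0$, so that $\mathcal H=L^2(\R)\otimes\mathcal K$.
Then the nonzero eigenvalues of $S$ are
\[
\frac h{|X_3|}\Bigl(\frac54\pm\lambda_n\Bigr),\qquad n=0,1,2,\dotsc,
\]
each with multiplicity $\dim\mathcal K$.
\end{lemma}

\begin{proof}
We may assume $\mathcal K=\C$ and, by \eqref{E:reflect}, also $h>0$.
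The operator $a=(X_1-\ii X_2)/\sqrt{2h}$ satisfies $[a,a^*]=1$.
The Hermite functions $\psi_n$ form an orthonormal basis with $a\psi_n=\sqrt n\,\psi_{n-1}$, and we put $\psi_n=0$ for $n<0$.
Substitute $X_1=\sqrt{h/2}\,(a-a^*)$ and $X_2=\ii\sqrt{h/2}\,(a+a^*)$ in \eqref{E:K}, and pass to the orthonormal basis
\[
\tfrac12\bigl(-1,-\ii\sqrt2,1\bigr),\qquad\tfrac1{\sqrt2}\bigl(1,0,1\bigr),\qquad\tfrac12\bigl(1,-\ii\sqrt2,-1\bigr)
\]
of $\C^3$.
This gives
\[
\frac{\ii K}h=\begin{pmatrix}
-a^*a-2&a^2/\sqrt2&0\\
a^{*2}/\sqrt2&3/2&a^2/\sqrt2\\
0&a^{*2}/\sqrt2&a^*a-1
\end{pmatrix}.
\]
This operator preserves each summand $W_n=\C\psi_{n-2}\oplus\C\psi_n\oplus\C\psi_{n+2}$ of the decomposition $\mathcal H\otimes\C^3=\bigoplus_{n\geq-2}W_n$.
For $n\geq2$ it acts on $W_n$ by
\[
T_n=\begin{pmatrix}-n&p_n&0\\p_n&3/2&p_{n+2}\\0&p_{n+2}&n+1\end{pmatrix},
\qquad p_n=\sqrt{\frac{n(n-1)}2}.
\]
For $n=0,1$ we have $p_n=0$, and the operator acts on $W_n$ by the lower $2\times2$ block of $T_n$.
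The two omitted entries, $0$ and $-1$, are its values on the lines $W_{-1}$ and $W_{-2}$.
Hence $\ii K/h$ is equivalent to $\bigoplus_{n\geq0}T_n$.
Finally,
\[
\det(x-T_n)=x\Bigl(x^2-\tfrac52x+\tfrac12-2n(n+1)\Bigr)=x\Bigl(\bigl(x-\tfrac54\bigr)^2-\lambda_n^2\Bigr).\qedhere
\]
\end{proof}

\section{The eta function of (2,3,5) nilmanifolds}\label{S:nil}

\begin{proof}[Proof of Theorem~\ref{T:formula}]
The group $G$ acts unitarily on $\mathcal H=L^2(\Gamma{\setminus}G;F)$ by right translation.
The smooth vectors are the smooth sections, and $S$ is given by \eqref{E:K}.
Each eigenspace of $S$ with nonzero eigenvalue is finite dimensional and consists of smooth sections.
We diagonalize the action of $Z$ on it.
On the $Z$-invariant part, $X_3$ commutes with $S$, and we diagonalize $X_3$.
On the part where $X_3$ vanishes too, we diagonalize $X_1$ and $X_2$.

By Lemma~\ref{L:parity}, the subrepresentations on which $Z$ acts by a nontrivial character, or $G$ by a character, contribute nothing to $\eta_S$.
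There remain the subrepresentations $\mathcal H_h\subseteq\mathcal H$ on which $Z$ acts trivially and $X_3$ acts as $\ii h\neq0$.
Write $\mathcal H_h=L^2(\R)\otimes\mathcal K_h$ and $m=\dim\mathcal K_h$.
We have to find $m$.

Put $\gamma=\ell X_3$ and $\tau=h\ell/2\pi$.
A function $f\in\mathcal H_h$ is $Z$-invariant, so it has values in $V'$.
Since $\gamma$ is central in $G/Z$, it also satisfies $\chi(\gamma)f=e^{2\pi\ii\tau}f$.
Let $V_\tau\subseteq V'$ be the corresponding eigenspace of $\chi(\gamma)$.
On $V_\tau$, the representation $\chi$ of $\Gamma$ and the character $\exp(tX_3)Z\mapsto e^{\ii ht}$ of $[G,G]$ combine to a representation of $\Gamma[G,G]$.
Thus $\mathcal H_h$ is the space of $L^2$ sections of a Hermitian bundle of rank $\dim V_\tau$ over the 2-torus $\Gamma[G,G]{\setminus}G$.

Give this torus the flat metric for which $X_1,X_2$ are orthonormal.
If $A,B\in\goe_{-1}$ is an oriented basis of its lattice, then $[A,B]$ equals the area times $X_3$.
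This element also generates the image of $[\Gamma,\Gamma]$ in $\goe_{-2}$, so $[A,B]=r\gamma$ and the area is $r\ell$.

Now $-X_1^2-X_2^2$ is a Laplace type operator on our bundle.
By Weyl's law, the number of its eigenvalues below $T$ is asymptotic to $r\ell\dim V_\tau\cdot T/4\pi$.
On $L^2(\R)\otimes\mathcal K_h$ it is a harmonic oscillator with eigenvalues $|h|(2n+1)$ of multiplicity $m$, so the same number is asymptotic to $mT/2|h|$.
Therefore
\[
m=r|\tau|\dim V_\tau.
\]
Since $h/|X_3|=2\pi\tau/|\gamma|$, Lemma~\ref{L:ladder} gives, for $\Re s>5$,
\[
\eta_S(s)=\sum_{\tau\neq0}r|\tau|\dim V_\tau\cdot\sign(\tau)\left|\frac{2\pi\tau}{|\gamma|}\right|^{-s}\tilde\eta(s).
\]
This is \eqref{E:formula}.

We turn to the special values.
Put $\Lambda(w)=\sqrt{1/2+9w^2/16}$ and
\[
\bigl(\Lambda(w)+\tfrac54w\bigr)^{-s}-\bigl(\Lambda(w)-\tfrac54w\bigr)^{-s}=\sum_{l=0}^\infty c_l(s)w^{2l+1}.
\]
The left hand side is odd in $w$, holomorphic for small $w$, and entire in $s$.
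For $w=1/(2n+1)$ we have $\lambda_n=\Lambda(w)/w$.
So for large $n$, the $n$-th term of $\tilde\eta(s)$ is $w^s$ times this expression.
It follows that
\[
\tilde\eta(s)-\sum_{l=0}^Nc_l(s)\sum_{n=0}^\infty(2n+1)^{-s-2l-1}
\]
is holomorphic for $\Re s>-2N-2$.
The only singularity of $\sum_n(2n+1)^{-z}=(1-2^{-z})\zeta(z)$ is a simple pole at $z=1$ with residue $\frac12$.
Hence $\tilde\eta$ is meromorphic, with at most simple poles at $s=-2l$, $l\geq0$, and residues $\frac12c_l(-2l)$.
By the binomial theorem, this residue is the coefficient of $w^{2l+1}$ in
\[
\sum_{k=0}^{l-1}\binom{2l}{2k+1}\bigl(\tfrac54w\bigr)^{2k+1}\Lambda(w)^{2(l-k)-1}.
\]
The coefficient of $w^{2j}$ in $\Lambda(w)^{2j-1}$ is $\sqrt2\binom{2j}j(9/64)^j$.
So the residue is the number $R_l$ in \eqref{E:Rl}, where $R_0=0$.

On the other hand, Hurwitz's formula \cite[Eq.~(25.11.9)]{DLMF} gives, for $\Re s<1$,
\[
\eta_\Hurw(s-1,\alpha)=4(2\pi)^{s-2}\,\Gamma(2-s)\sin\bigl(\tfrac{\pi s}2\bigr)\sum_{n=1}^\infty\frac{\sin(2\pi n\alpha)}{n^{2-s}}.
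\]
At $s=-2l$ this function vanishes, and its derivative there is
\[
(-1)^l(2\pi)^{-2l-1}(2l+1)!\,\Im\Li_{2l+2}\bigl(e^{2\pi\ii\alpha}\bigr).
\]
Inserting this derivative and the residue $R_l$ in \eqref{E:formula}, we obtain \eqref{E:values} for all $l\geq0$.
For $l=0$ it reads $\eta_S(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:vanish}]
By Theorem~\ref{T:closed} we may compute $\eta_S(0)$ with the inner product for which $X_1,\dotsc,X_5$ are orthonormal.
It satisfies \eqref{E:metric}, so Theorem~\ref{T:formula} applies.
\end{proof}

\end{document}
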